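\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fst}{\forall^{\st}}
\newcommand{\est}{\exists^{\st}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\IST}{\mathsf{IST}}
\newcommand{\UF}{\mathsf{UF}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\NS}{\mathsf{N}}
\newcommand{\BS}{\mathsf{B}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\Club}{\mathrm{Club}}
\newcommand{\Pow}{\mathcal{P}}

\begin{document}
\title{The length of proofs in Nonstandard Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

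\begin{abstract}
Nonstandard Analysis is widely credited with shortening proofs, and Tennant asked in 1997 whether it can be eliminated without a blow-up in length. We answer this question for Nelson's internal set theory $\IST$. A proof in $\IST$ of an ordinary statement with $k$ steps can be converted into a proof in $\ZFC$ with $O(k)$ steps, however large its formulas are. If one counts symbols, the cost is at most quadratic. The conversion leaves internal formulas untouched and interprets external ones by sets of ultrafilters. We also obtain a polynomial bound for Friedman's nonstandard arithmetic with Transfer, and observe that a conservative variant of that system has non-elementary speed-up.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to determine \emph{how much shorter} a proof can become if Nonstandard Analysis is allowed. The following two quotes frame the question.
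\begin{quote}
\emph{[\dots] non-standard analysis frequently simplifies substantially the proofs, not only of elementary theorems, but also of deep results.} (G\"odel, \cite[p.~311]{Go})
\end{quote}
\begin{quote}
\emph{There is no blow-up in length of proof of S-free theorems as one passes from nsT to T.} (Tennant, \cite{Te}, as quoted in \cite{Ro})
\end{quote}
In the second quote, nsT is a nonstandard conservative extension of a theory T, and S is its standardness predicate. Tennant raised this statement as a question in 1997, and Ross replied that it was unlikely to be true (\cite{Ro}). It is the quantitative side of Robinson's problem of finding a syntactic transformation between nonstandard and standard proofs (see \cite[\S1]{BBS}).

Conservativity alone does not decide the matter. For instance, G\"odel--Bernays class theory is conservative over $\ZF$, yet it shortens proofs by more than any fixed tower of exponentials (see \cite[\S7]{Pu}). We shall show that for Nelson's \emph{internal set theory} $\IST$ (\cite{Ne77}) the number of steps drops by at most a constant factor.

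\subsection{Aim and results}\label{aim}
In this section, we state our results and compare them with earlier work. We use an ordinary Hilbert-style calculus, fixed in Section~\ref{calc}. The \emph{steps} of a proof are its lines, and its \emph{size} is its number of symbols. A formula is \emph{internal} if it does not mention standardness.

\begin{thm}\label{main}
There is a constant $C$ with the following property. If an internal formula $\sigma$ has a proof in $\IST$ with $k$ steps and of size $n$, then
\begin{enumerate}[\rm(a)]
\item $\sigma$ has a proof in $\ZFC$ with at most $Ck$ steps, and
\item $\sigma$ has a proof in $\ZFC$ of size at most $Cn^2$.
\end{enumerate}
Both proofs can be computed from the given one in polynomial time.
\end{thm}

Every proof in $\ZFC$ is a proof in $\IST$, so (a) is optimal up to the value of $C$. The new proofs are in the bare language of set theory, without abbreviations or defined symbols. The same constant works after adding arbitrary internal axioms to both theories (Theorem~\ref{full}).

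Tennant's question was prompted by Friedman's nonstandard arithmetic (\cite{Fr}), which we treat in Section~\ref{arith}. Even with full Transfer, this system has at most polynomial speed-up over Peano arithmetic $\PA$ (Theorem~\ref{pa}). However, replacing its external induction by a weak form of Standardisation gives a conservative system with non-elementary speed-up (Theorem~\ref{tower}). The answer therefore does depend on the nonstandard system.

As to earlier work, the conservativity of $\IST$ has a model-theoretic proof, due to Powell (\cite{Ne77}), and a syntactic one, due to Nelson (\cite{Ne88}). Nelson's algorithm rewrites every formula by recursion on its structure, so its cost per step depends on the formula. We know of no published polynomial bound for $\IST$ in either measure. Direct translations exist for weak systems of nonstandard arithmetic (\cite{Av,Yo,BBS}) and for bounded set theory, which has an interpretation in $\ZFC$ with $V$ as the standard universe. The theory $\IST$ has no such interpretation (see \cite{KR} for both facts). Enayat, {\L}e{\l}yk and Wcis{\l}o obtain polynomial size bounds for truth theories by arithmetising model constructions (\cite{ELW}). One could try this on Powell's proof, but arithmetisation spends steps on every symbol of a formula, and so does not lead to (a).

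\subsection{Methodology}
In this section, we sketch the translation. We let a level $s=V_\lambda$ play the role of the standard universe. Each formula $\Phi$ is split into a \emph{value} $c_\Phi$, which is an ordinary set depending on the free variables of $\Phi$, and a \emph{test}, which is a set of ultrafilters on the possible values and does not depend on these variables. Intuitively, $\Phi$ holds at a nonstandard point if the type of $c_\Phi$ at that point passes the test.

\begin{exa}
For $x\in\omega$, the formula $\fst y\,(y\in\omega\to y\in x)$ says that $x$ is unlimited. Its value is the function on $s$ which lists the truth values of the matrix. An ultrafilter on such functions passes the test if each entry is almost always $1$. No single $x\in\omega$ makes all entries $1$, but the image of any non-principal ultrafilter on $\omega$ passes.
\end{exa}

The translation then rests on three observations.
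\begin{enumerate}
\item Each line of the proof has a \emph{certificate}: a set which contains the value of the line for all assignments, and on which every ultrafilter passes the test.
\item The certificate of a line is obtained from those of its premises by one of finitely many operations. Internal axioms have the trivial certificate $\{1\}$.
\item Every fact which seems to require induction on a formula can be built into the definitions by means of a default clause. It then costs a bounded number of steps.
\end{enumerate}
Several ingredients come from elsewhere. Andreev and Hrbacek reduce external formulas to properties of ultrafilters in \cite{AH}. Our values are iterated sets of truth values, as in the Fra\"\i ss\'e--Hintikka types and the method of Feferman and Vaught (\cite{FV}). Leaving internal formulas alone, and extracting witnesses that do not depend on the free variables, are features of the interpretations in \cite{Ne88,BBS}.

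\section{Background}
In this section, we fix the formal systems and collect three elementary lemmas.

\subsection{Internal set theory}\label{calc}
Formulas are built from $x\in y$, $x=y$ and $\st(x)$ using $\neg,\to,\wedge,\vee,\leftrightarrow$ and $\forall$. We write $\exists$ for $\neg\forall\neg$. Small Greek letters denote internal formulas. The size $|\Phi|$ counts each variable as one symbol. We call $\Phi'$ an \emph{$(x,y)$-variant} of $\Phi$ if it arises by replacing some free occurrences of $x$ by $y$, and the new occurrences are free.

The calculus is the usual one (cf.\ \cite{Me}). Its rules are modus ponens and generalisation. Its axioms are a finite complete set of propositional schemes, together with:
\begin{enumerate}[(L1)]
\item $\forall x\,\Phi\to\Phi[y/x]$, where $y$ is free for $x$ in $\Phi$;
\item $\forall x(\Phi\to\Psi)\to(\Phi\to\forall x\,\Psi)$, where $x$ is not free in $\Phi$;
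\item $x=x$;
\item $x=y\to(\Phi\to\Phi')$, where $\Phi'$ is an $(x,y)$-variant of $\Phi$.
\end{enumerate}
A proof is a sequence of formulas, and we may assume that no formula is repeated. The Separation and Replacement schemes of $\ZF$ are for internal formulas, with their parameters left free.

Write $\fst x\,\Phi$ for $\forall x(\st(x)\to\Phi)$ and $\est x\,\Phi$ for $\exists x(\st(x)\wedge\Phi)$. Nelson's schemes of Idealisation, Standardisation and Transfer are as follows, where $x,y,z$ are distinct.
\begin{enumerate}
\item[(I)] $\fst z\,\big(z\text{ finite}\to\exists x\,\forall y\,(y\in z\to\varphi)\big)\leftrightarrow\exists x\,\fst y\,\varphi$, with $z$ not free in $\varphi$.
\item[(S)] $\fst x\,\est y\,\fst z\,\big(z\in y\leftrightarrow(z\in x\wedge\Phi)\big)$, with $y$ not free in $\Phi$.
\item[(T)] $\fst t_1\dots\fst t_l\,(\fst x\,\varphi\to\forall x\,\varphi)$, where all free variables of $\varphi$ are among $t_1,\dots,t_l,x$. We say that this instance has $l$ \emph{parameters}.
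\end{enumerate}
Instances of (I) and (S) may have free variables. Let $\UF$ state that every proper filter on a set extends to an ultrafilter.

\begin{defi}
Fix an arbitrary set $\Delta$ of internal formulas. We put
\[
\NS=\ZF+\mathrm{(I)}+\mathrm{(S)}+\mathrm{(T)}+\Delta,\qquad \BS=\ZF+\UF+\Delta .
\]
The system $\NS^+$ is like $\NS$, except that $\fst$ is a primitive quantifier, $\est$ abbreviates $\neg\fst\neg$, and there is the additional scheme
\begin{enumerate}
\item[(Q)] $\fst x\,\Phi\leftrightarrow\forall x(\st(x)\to\Phi)$.
\end{enumerate}
Its logical axioms apply to all formulas of the larger language. A formula of $\NS^+$ is internal if it contains neither $\st$ nor $\fst$, and \emph{external} otherwise.
\end{defi}
Thus $\IST$ is $\NS$ with $\Delta$ consisting of the axiom of choice. None of our constants depends on $\Delta$.

\subsection{Schematic proofs}
In this section, we explain how an informal argument about arbitrary formulas yields proofs with a bounded number of steps.

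\begin{lem}\label{scheme}
Let $\Theta$ contain new predicate letters $P_1,\dots,P_r$, where $P_i$ occurs only in the form $P_i(\vec z_i)$ for a fixed tuple of distinct variables. Suppose that $\Theta$ is provable in $\BS$ or in $\NS^+$, where the letters may occur in logical axioms and in {\rm(Q)}, and those designated as internal may also occur in Separation and Replacement. Then there is a constant $c$ with the following property.

Let $\Gamma_1,\dots,\Gamma_r$ be formulas such that $\Gamma_i$ is internal if $P_i$ is, and no free variable of $\Gamma_i$ other than $\vec z_i$ occurs in $\Theta$. Then the result of replacing each $P_i(\vec z_i)$ by $\Gamma_i$ in $\Theta$ has a proof in the same theory with at most $c$ steps, each of size at most $c(1+\sum_i|\Gamma_i|)$.
\end{lem}
\begin{proof}
Rename the variables of the given proof that do not occur in $\Theta$, so that they occur in no $\Gamma_i$. With new variables $\vec w$, replace each $P_i(\vec u)$ in the proof by
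\begin{equation}\label{plug}
\forall\vec w\,\big(\vec w=\vec u\to\forall\vec z_i\,(\vec z_i=\vec w\to\Gamma_i)\big).
\end{equation}
The free variables of \eqref{plug} other than $\vec u$ do not occur in the given proof, and the displayed $\vec u$ lie only under the quantifiers $\forall\vec w$. Hence all axioms and rules, with their side conditions, are preserved.

For $\vec u=\vec z_i$, the formula \eqref{plug} is equivalent to $\Gamma_i$ in boundedly many steps. Indeed, under the hypothesis $\vec w=\vec z_i$, (L4) shows that both are equivalent to $\Gamma_i[\vec w/\vec z_i]$, and this hypothesis can be discharged because $\vec w$ is new. Replacing equivalents inside the fixed formula $\Theta$ takes boundedly many further steps.
\end{proof}

Renaming the variables of $\Theta$ does not affect $c$. The restriction on the arguments of $P_i$ is harmless, since $P_i(\vec u)$ can be expressed as in \eqref{plug}.

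\begin{nota}
We say that formulas of some family are proved \emph{quickly} if they have proofs with $O(1)$ steps, each of size linear in the formulas concerned. Our quick proofs all consist of boundedly many axioms, rules and applications of Lemma~\ref{scheme}, with $\Theta$ taken from a fixed finite list.
\end{nota}

The next lemma is the trick of Ferrante and Rackoff (\cite[Ch.~7]{FR}). It keeps recursively defined formulas small.

\begin{lem}\label{once}
Let $\Theta$ be an internal formula with predicate letters $P_1,\dots,P_r$, and let $\vec z_i$ be tuples of distinct variables of the appropriate lengths. Then $\Theta$ is equivalent over $\ZF$ to a formula with the same free variables in which each $P_i$ occurs once, as $P_i(\vec z_i)$, and only in the scope of quantifiers on $\vec z_i$ and on new variables.
\end{lem}
\begin{proof}
Copy the free variables into new bound ones, and pass to prenex form with new variables. Let $P(\vec u_1),\dots,P(\vec u_j)$ be the occurrences of a letter $P$ in the matrix. Replace $P(\vec u_i)$ by $b_i=\emptyset$, quantify $b_1,\dots,b_j$ existentially, and add the conjunct
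\[
\textstyle\forall\vec z\,\forall b\,\big(\bigvee_{i\le j}(\vec z=\vec u_i\wedge b=b_i)\to(b=\emptyset\leftrightarrow P(\vec z))\big).
\]
Do this for each letter.
\end{proof}

\subsection{Ultrafilters}
We write $\beta X$ for the set of ultrafilters on $X$, and $\hat a$ for the principal ultrafilter at $a$. For $f\colon Y\to X$ and $w\in\beta Y$, put $f_*w=\{U\subseteq X:f^{-1}U\in w\}$. We say that $w$ \emph{lies over} $u$ if $f_*w=u$. For $p\in\beta D$ and $q\in\beta\Pow(D)$, define
\[
p\prec q\quad\Longleftrightarrow\quad\{R\subseteq D:R\cap W\neq\emptyset\}\in q\ \text{ for all }W\in p .
\]

\begin{lem}[$\ZF+\UF$]\label{lift}
Let $f\colon Y\to X$ and $u\in\beta X$, and let $\mathcal W$ be a non-empty family of subsets of $Y$ closed under binary intersections. Some $w\in\beta Y$ over $u$ includes $\mathcal W$ if and only if $f[W]\in u$ for all $W\in\mathcal W$.
\end{lem}
\begin{proof}
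The condition is necessary because $W\subseteq f^{-1}f[W]$. If it holds, the sets $W\cap f^{-1}U$ with $W\in\mathcal W$ and $U\in u$ are non-empty and closed under intersections. Any ultrafilter containing them is as required.
\end{proof}

\section{Main results I: Internal set theory}
In this section, we prove Theorem~\ref{main}. Sections~\ref{tests}--\ref{assembly} translate $\NS^+$ into $\BS$, at a cost that also depends on the number of parameters in Transfer. Section~\ref{verbatim} passes to $\NS$ and removes this dependence. Variables introduced by our constructions are always chosen outside the given proof.

\subsection{Tests and values}\label{tests}
A \emph{test} is a quintuple $\tau=(D,o,A,\tau_1,\tau_2)$ with $o\in D$ and $A\subseteq\beta D$, where $\tau_1,\tau_2$ are arbitrary sets. The members of $A$ are \emph{accepted} by $\tau$. Given a set $s$, we associate with each formula $\Phi$ of $\NS^+$ a test, with components $D_\Phi,o_\Phi,A_\Phi$, and a value $c_\Phi\in D_\Phi$.

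\begin{defi}\label{table}
Clauses (iii)--(v) apply only if the compound formula is external.
\begin{enumerate}[(i)]
\item Internal $\varphi$: $D=\{0,1\}$, $A=\{\hat1\}$, and $c$ is the truth value of $\varphi$.
\item $\st(x)$: $D=s\cup\{s\}$ and $A=\{\hat a:a\in s\}$. Put $c=x$ if $x\in s$, and $c=s$ otherwise.
\item $\neg\Phi$: $D=D_\Phi$ and $c=c_\Phi$. We accept $p$ iff $p\notin A_\Phi$.
\item $\Phi\circ\Psi$, for a binary connective $\circ$: $D=D_\Phi\times D_\Psi$ and $c=(c_\Phi,c_\Psi)$. We accept $p$ iff $(\pi_{1*}p\in A_\Phi)\circ(\pi_{2*}p\in A_\Psi)$.
\item $\forall x\,\Phi$: $D=\Pow(D_\Phi)$ and $c=\{c_\Phi:x\text{ any set}\}$. We accept $q$ iff every $p\prec q$ is in $A_\Phi$.
\item $\fst x\,\Phi$: $D$ is the set of functions $s\to D_\Phi$, and $c$ is the function $x\mapsto c_\Phi$ on $s$. We accept $q$ iff $(\mathrm{ev}_a)_*q\in A_\Phi$ for all $a\in s$, where $\mathrm{ev}_a$ is evaluation at $a$.
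\end{enumerate}
The point $o$ is respectively $0$, $s$, $o_\Phi$, $(o_\Phi,o_\Psi)$, $\emptyset$, and the constant function with value $o_\Phi$. In (iii)--(vi), the components $\tau_1,\tau_2$ store the tests of the immediate subformulas. Unused components are $\emptyset$.
\end{defi}

Proving by induction on $\Phi$ that these objects exist would take about $|\Phi|$ steps. We avoid this by formalising the definition with default clauses, using internal formulas $\alpha_\Phi(s,\tau)$ and $\gamma_\Phi(s,\tau,d)$.
\begin{itemize}
\item $\alpha_\Phi(s,\tau)$ says that $\tau$ is the test given by the relevant clause of Definition~\ref{table}. Here `the test of an immediate subformula $\Psi$' means the unique test satisfying $\alpha_\Psi$, or the test from clause (i) if there is no unique such test.
\item $\gamma_\Phi(s,\tau,d)$ says that $d$ is the unique element of the domain of $\tau$ satisfying $\eta$, or that there is no unique such element and $d$ is the point $o$ of $\tau$. Here $\eta$ is the description of $c$ in the relevant clause, where `$e$ is the value of the $i$-th immediate subformula $\Psi$' is written $\gamma_\Psi(s,\tau_i,e)$.
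\end{itemize}
For instance, for external $\forall x\,\Psi$ the formula $\eta$ is $\forall e\,(e\in d\leftrightarrow\exists x\,\gamma_\Psi(s,\tau_1,e))$. We fix each clause once, in the form given by Lemma~\ref{once}. The letters stand for $\alpha_\Psi$ and $\gamma_\Psi$, or for $\varphi$ in (i). Their arguments are $s,\tau$ for $\alpha_\Psi$, and $s,\tau,d$ for $\gamma_\Psi$, together with $x$ in (v) and (vi). The letter for $\varphi$ has no arguments.

\begin{lem}\label{basic}
The following hold for every formula $\Phi$.
\begin{enumerate}[\rm(1)]
\item $\alpha_\Phi$ and $\gamma_\Phi$ have size $O(|\Phi|)$. The free variables of $\alpha_\Phi$ are among $s,\tau$. Apart from $s,\tau,d$, those of $\gamma_\Phi$ are the free variables of $\Phi$.
\item If $\Phi'$ is an $(x,y)$-variant of $\Phi$, then $\alpha_{\Phi'}$ is the same formula as $\alpha_\Phi$, and $\gamma_{\Phi'}$ is an $(x,y)$-variant of $\gamma_\Phi$.
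\item $\ZF$ quickly proves that exactly one $\tau$ satisfies $\alpha_\Phi$, that it is a test, and that for this $\tau$ exactly one $d$ satisfies $\gamma_\Phi$, which lies in the domain of $\tau$.
\item $\ZF$ quickly proves that these $\tau$ and $d$ obey the clause of Definition~\ref{table} that applies to $\Phi$.
\end{enumerate}
\end{lem}
\begin{proof}
Each clause adds boundedly many symbols to a single copy of each subformula. Each maximal internal subformula of $\Phi$, and the argument of each $\st$, lies under the same quantifiers of $\Phi$ in $\gamma_\Phi$ as it does in $\Phi$. None of them appears in $\alpha_\Phi$. This gives (1) and (2).

Because of the defaults, (3) is a theorem whatever the letters in the clause mean, so Lemma~\ref{scheme} applies. For (4), take (3) for the immediate subformulas, generalised over $x$ in (v) and (vi). Then the default in $\alpha_\Phi$ is not used, so $\tau_1,\tau_2$ are the tests of these subformulas. Hence $\eta$ has exactly one solution in the domain, by Separation, and the default in $\gamma_\Phi$ is not used either. Apply Lemma~\ref{scheme} again.
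\end{proof}

From now on $D_\Phi,A_\Phi,c_\Phi$ denote the objects provided by (3). Internal compound formulas behave like external ones, in the following sense. If the compound is external, let $g$ be the identity. If it is internal, let $g$ be the truth table of the connective, or, for $\forall$, the map $\Pow(\{0,1\})\to\{0,1\}$ with $g(R)=1$ iff $0\notin R$. In either case we quickly obtain
\begin{equation}\label{comp}
c_{\neg\Phi}=g(c_\Phi),\qquad c_{\Phi\circ\Psi}=g(c_\Phi,c_\Psi),\qquad c_{\forall x\Phi}=g(\{c_\Phi:x\text{ any set}\}).
\end{equation}
Moreover, $g_*p$ is accepted iff $p$ meets the condition in the corresponding clause (iii), (iv) or (v). In the internal case this holds because ultrafilters on finite sets are principal, and $\hat a\prec\hat R$ iff $a\in R$.

\subsection{Certificates}
In this section, we show that the axioms and rules of $\NS^+$ are sound in a strong sense. We work in $\BS$.

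A \emph{valuation} of $\Phi$ on a set $X$ is a map $v\colon X\to D_\Phi$. For $u\in\beta X$, we write $u\models v$ if $v_*u\in A_\Phi$. Valuations of compound formulas are formed pointwise:
\begin{align*}
(\neg v)(\xi)&=g(v(\xi)), & (v\circ v')(\xi)&=g(v(\xi),v'(\xi)),\\
(\textstyle\bigwedge_{a\in s}v_a)(\xi)&=(a\mapsto v_a(\xi)), & (\forall_f\,v)(\xi)&=g(v[f^{-1}\{\xi\}]).
\end{align*}
Here $\circ$ is a binary connective, and $\bigwedge_a v_a$ is a valuation of $\fst x\,\Phi$. In the last case $f\colon Y\to X$, the map $v$ is a valuation of $\Phi$ on $Y$, and $\forall_f\,v$ is a valuation of $\forall x\,\Phi$ on $X$.

\begin{lem}\label{los}
The relation $u\models{}$ commutes with the connectives, and $u\models\bigwedge_a v_a$ iff $u\models v_a$ for all $a\in s$. Furthermore, $u\models\forall_f\,v$ iff $w\models v$ for all $w\in\beta Y$ over $u$.
\end{lem}
\begin{proof}
Only the last claim is not immediate. Put $R(\xi)=v[f^{-1}\{\xi\}]$. For $W\subseteq D_\Phi$ we have $\{\xi:R(\xi)\cap W\ne\emptyset\}=f[v^{-1}W]$. So $p\prec R_*u$ iff $f[v^{-1}W]\in u$ for all $W\in p$. By Lemma~\ref{lift}, this holds iff $p=v_*w$ for some $w$ over $u$.
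\end{proof}

\begin{defi}
A \emph{certificate} for $\Phi$ is a set $E\subseteq D_\Phi$ such that every ultrafilter on $D_\Phi$ containing $E$ is accepted. The internal formula $\Cert_\Phi(E)$ says that $E$ is a certificate for $\Phi$ and $c_\Phi\in E$. A \emph{chart} for $\Phi$ is a valuation $h\colon X\to D_\Phi$ such that $u\models h$ for all $u\in\beta X$.
\end{defi}

The range of a chart is a certificate: by Lemma~\ref{lift}, each ultrafilter containing $h[X]$ is of the form $h_*u$.

Let $\mathrm{Lim}(s)$ say that $s=V_\lambda$ for a limit ordinal $\lambda>0$. Such an $s$ is transitive, contains all subsets of its elements, and contains all its finite subsets. Let $\Phi^s$ be the result of replacing each $\fst x$ in $\Phi$ by $\forall x\in s$.

\begin{thm}\label{sound}
Let $\Lambda$ be an axiom of $\NS^+$ or the conclusion of a rule. There is an internal formula $\delta(s,E,E',E'')$, with no other free variables and of size linear in $\Lambda$ and its premises, such that $\BS$ quickly proves $\exists E\,\delta$ and
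\begin{equation}\label{step}
\mathrm{Lim}(s)\wedge\delta\wedge\chi\to\Cert_\Lambda(E).
\end{equation}
The hypothesis $\chi$ is as follows.
\begin{enumerate}[\rm(1)]
\item For modus ponens from $\Phi$ and $\Phi\to\Lambda$, it is $\Cert_\Phi(E')\wedge\Cert_{\Phi\to\Lambda}(E'')$.
\item For generalisation from $\Phi$ to $\forall x\,\Phi$, it is $\forall x\,\Cert_\Phi(E')$.
\item For an instance of {\rm(T)} with $l$ parameters, it is $\Lambda^s$. In this case only, the proof of \eqref{step} takes $O(l+1)$ steps of size $O(|\Lambda|)$.
\item For all other axioms it is absent.
\end{enumerate}
\end{thm}
\begin{proof}
In each case we define a map $h\colon X\to D_\Lambda$ without reference to the free variables of $\Lambda$, and $\delta$ says that $E=h[X]$. The definitions make sense for all $s,E',E''$, which gives $\exists E\,\delta$. We then check that $h$ is a chart and that $c_\Lambda\in h[X]$.

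Except for (T), each check concerns only the boundedly many formulas displayed in the axiom or rule, and the displayed variables. To apply Lemma~\ref{scheme}, introduce letters for the $\alpha$ and $\gamma$ of these formulas, and for the internal formulas among them. Each letter also takes as arguments those displayed variables that are free in its formula. Use Lemma~\ref{basic}(3),(4) and \eqref{comp}, generalised over the displayed variables, as hypotheses. There are finitely many cases, according to which formulas are internal and which displayed variables coincide or occur free.

Below, coordinate functions are used as valuations, $f$ is the projection from $Y$ to $X$, and $D=D_\Phi$. We use Lemma~\ref{los} and \eqref{comp} without further mention.

\smallskip
\emph{Internal axioms.} Take $X=\{1\}$ and the inclusion map. Since $\Lambda$ is an axiom of $\BS$, we have $c_\Lambda=1$.

\smallskip
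\emph{Propositional axioms.} Let $\Lambda$ be a tautological combination of $\Phi_1,\dots,\Phi_r$. Put $X=\prod_iD_{\Phi_i}$, and let $h$ be the same combination of the coordinates. It is a chart, and $c_\Lambda=h(c_{\Phi_1},\dots,c_{\Phi_r})$.

\smallskip
\emph{Axiom} (L1). The formulas $\Phi$ and $\Phi[y/x]$ have the same test. Put
\[
X=\{(R,d):d\in R\subseteq D\},\quad Y=\{(R,d,e):(R,d)\in X,\ e\in R\},\quad h=(\forall_f\,e\to d).
\]
Given $u$, its image $w$ under $(R,d)\mapsto(R,d,d)$ lies over $u$, and $w\models e$ iff $u\models d$. So $h$ is a chart. By Lemma~\ref{basic}(1),(2), the formula $\gamma_{\Phi[y/x]}\to\exists x\,\gamma_\Phi$ follows quickly from (L1), and we add it as a hypothesis. Hence $R=\{c_\Phi:x\text{ any set}\}$ contains $d=c_{\Phi[y/x]}$, and $c_\Lambda=h(R,d)$.

\smallskip
\emph{Axiom} (L2). Put $X=D\times\Pow(D_\Psi)$, $Y=\{(d,R,e):(d,R)\in X,\ e\in R\}$, and
\[
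h=\big(\forall_f(d\to e)\to(d\to\forall_f\,e)\big).
\]
If $w$ lies over $u$, then $w\models d$ iff $u\models d$. So $h$ is a chart. Since $c_\Phi$ does not depend on $x$, we have $c_\Lambda=h(c_\Phi,\{c_\Psi:x\text{ any set}\})$.

\smallskip
\emph{Axiom} (L4). Let $X$ consist of the triples $(b,d,d')\in\{0,1\}\times D\times D$ such that $b=1$ implies $d=d'$. Put $h=(b\to(d\to d'))$. If $u\models b$, then $d$ and $d'$ agree on a set in $u$, so $d_*u=d'_*u$. Thus $h$ is a chart. By Lemma~\ref{basic}(2), $x=y\to(\gamma_\Phi\to\gamma_{\Phi'})$ is an instance of (L4), and we add it as a hypothesis. Hence $(c_{x=y},c_\Phi,c_{\Phi'})\in X$, and $h$ maps this triple to $c_\Lambda$.

\smallskip
\emph{Axiom} (Q). Put $X=D^s\times\Pow(D)$. Let $Y$ consist of the tuples $(F,R,b,e)$ with $(F,R)\in X$ such that either $b\in s$ and $e=F(b)$, or $b=s$ and $e\in R$. The coordinate $b$ is a valuation of $\st(x)$. Put
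\[
\textstyle h=\big(\bigwedge_{a\in s}F(a)\leftrightarrow\forall_f(b\to e)\big).
\]
We have $w\models b$ iff $w$ contains $Y_a=\{b=a\}$ for some $a\in s$. As $f$ maps $Y_a$ bijectively onto $X$, exactly one $w$ over $u$ contains $Y_a$, and this $w$ satisfies $e$ iff $u\models F(a)$. So $h$ is a chart. Finally, $c_\Lambda=h(c_{\fst x\Phi},\{c_\Phi:x\notin s\})$.

\smallskip
\emph{Idealisation.} Put $X=\Pow(\{0,1\}^s)$ and $Y=\{(R,F):F\in R\in X\}$. For $z\in s$, let $U_z$ be the set of $R\in X$ containing some $F$ which equals $1$ on $z\cap s$. Put $v_z(R)=1$ if $z$ is infinite or $R\in U_z$, and $v_z(R)=0$ otherwise. Let
\[
\textstyle h=\big(\bigwedge_{z\in s}v_z\leftrightarrow\neg\forall_f\,\neg\bigwedge_{a\in s}F(a)\big).
\]
An ultrafilter $u$ satisfies the left side iff $U_z\in u$ for all finite $z\in s$. It satisfies the right side iff some $w$ over $u$ contains each set $\{F(a)=1\}$ with $a\in s$. The intersection of these sets over a finite $z\subseteq s$ projects onto $U_z$, and the finite subsets of $s$ are its finite elements. By Lemma~\ref{lift}, the two sides are equivalent.

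Now take $R=\{c_{\fst y\varphi}:x\text{ any set}\}$. Since $s$ is transitive, for $z\in s$ we have $R\in U_z$ iff $\exists x\,\forall y\,(y\in z\to\varphi)$. Hence $c_\Lambda=h(R)$.

\smallskip
\emph{Standardisation.} Let $X$ be the set of functions $F\colon s\times s\to D$. Write $[e\in b]$ for the constant valuation whose value is the truth value of $e\in b$. With $a,b,e$ ranging over $s$, put
\[
\textstyle h=\bigwedge_a\neg\bigwedge_b\neg\bigwedge_e\big([e\in b]\leftrightarrow([e\in a]\wedge F(a,e))\big).
\]
Given $u$ and $a\in s$, the set $b=\{e\in a:u\models F(a,e)\}$ belongs to $s$, and for this $b$ the ultrafilter $u$ satisfies the equivalence for all $e$. So $h$ is a chart. Since $y$ is not free in $\Phi$, we have $c_\Lambda=h(F)$, where $F(a,e)$ is $c_\Phi$ at $x=a$, $z=e$.

\smallskip
\emph{Transfer.} As $\Lambda$ is a sentence, $c_\Lambda$ depends only on $s$. Take $X=\{c_\Lambda\}$ and the inclusion map. Let $K_\Psi$ say that the principal ultrafilter at $c_\Psi$ is in $A_\Psi$. We must derive $K_\Lambda$ from $\Lambda^s$. For $\Psi=(\fst x\,\varphi\to\forall x\,\varphi)$, Definition~\ref{table} quickly gives $K_\Psi\leftrightarrow\Psi^s$. For any $\Psi$, it quickly gives $K_{\fst t\Psi}\leftrightarrow\forall t\in s\,K_\Psi$. Using the latter $l$ times yields $K_\Lambda\leftrightarrow\Lambda^s$.

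\smallskip
\emph{Modus ponens.} Put $X=\{(d,e)\in D\times D_\Lambda:d\in E',\ g(d,e)\in E''\}$ and $h=e$. Since $E'$ and $E''$ are certificates, every $u$ satisfies $d$ and $d\to e$, and hence $e$. By $\chi$, we have $(c_\Phi,c_\Lambda)\in X$.

\smallskip
\emph{Generalisation.} Put $X=\Pow(E'\cap D)$, $Y=\{(R,e):e\in R\in X\}$ and $h=\forall_f\,e$. The coordinate $e$ takes values in the certificate $E'$, so every $w\in\beta Y$ satisfies it, and $h$ is a chart. By $\chi$, the set $\{c_\Phi:x\text{ any set}\}$ belongs to $X$, and $h$ maps it to $c_\Lambda$.
\end{proof}

\subsection{The translation}\label{assembly}
In this section, we choose $s$ and assemble the new proof. The first lemma is the reflection principle with a count of the steps.

\begin{lem}\label{reflect}
Let $T_1,\dots,T_r$ be instances of {\rm(T)} of total size at most $n$, with $m$ parameters in all. Let $H_0$ be $\mathrm{Lim}(s)\wedge T_1^s\wedge\dots\wedge T_r^s$, bracketed to the left. Then $\ZF$ proves $\exists s\,H_0$ in $O(r+m+1)$ steps of size $O(n+1)$.
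\end{lem}
\begin{proof}
Let $\Club(\psi)$ say that the class of ordinals $\lambda$ such that $\psi$ holds for $s=V_\lambda$ is closed and unbounded. We have $\Club(\mathrm{Lim}(s))$, and the following are quickly provable by Lemma~\ref{scheme}:
\begin{enumerate}
\item $\Club(\forall x\in s\,\varphi\to\forall x\,\varphi)$, if $s$ is not free in $\varphi$;
\item $\forall t\,\Club(\psi)\to\Club(\forall t\in s\,\psi)$;
\item $\Club(\psi)\wedge\Club(\psi')\to\Club(\psi\wedge\psi')$.
\end{enumerate}
The class in (1) is a non-empty final segment, and (3) is standard. For (2), let $C_t$ be the club belonging to $t$. The class $\{\lambda:\forall t\in V_\lambda\ \lambda\in C_t\}$ is clearly closed. Given $\lambda_0$, use Replacement to let $\lambda_{i+1}>\lambda_i$ be least such that $(\lambda_i,\lambda_{i+1}]$ meets $C_t$ for all $t\in V_{\lambda_i}$. Then $\sup_i\lambda_i$ is in this class.

Now use (1) and (3) once for each $T_i$, and (2) with generalisation once for each parameter. This gives $\Club(H_0)$, and hence $\exists s\,H_0$.
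\end{proof}

\begin{thm}\label{plus}
Suppose an internal formula $\sigma$ has a proof in $\NS^+$ with $k$ steps and of size $n$, whose instances of {\rm(T)} have $m$ parameters in all. Then $\sigma$ has a proof in $\BS$ with $O(k+m)$ steps, each of size $O(n)$.
\end{thm}
\begin{proof}
Let $\Lambda_1,\dots,\Lambda_k=\sigma$ be the proof, and take new variables $E_1,\dots,E_k$. Let $\delta_j$ be the formula from Theorem~\ref{sound} for line $j$, with $E_j$ in place of $E$, and the variables of its premises in place of $E',E''$. Let $H_0$ be as in Lemma~\ref{reflect} for the instances of (T) in the proof, and put $H_j=H_{j-1}\wedge\delta_j$ and $H=H_k$.

Since no line is repeated, each line is the major premise of at most one modus ponens. Hence $|H|=O(n)$. Moreover, no variable of the given proof is free in $H$.

Peeling off conjuncts one at a time, we prove in $O(k)$ steps that $H$ implies each of its conjuncts. Next, we prove
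\[
H\to\Cert_{\Lambda_j}(E_j)\qquad(j=1,\dots,k)
\]
in turn, using \eqref{step}. The hypothesis $\chi$ is a conjunct of $H$ in the case of Transfer, and comes from earlier lines in the case of a rule. For generalisation, we pass from $H\to\Cert_\Phi(E')$ to $H\to\forall x\,\Cert_\Phi(E')$ by generalisation and (L2). All this takes $O(k+m)$ steps.

As $\sigma$ is internal, a certificate for $\sigma$ cannot contain $0$. So $\Cert_\sigma(E_k)$ gives $c_\sigma=1$, and we obtain $H_k\to\sigma$. The variable $E_j$ is free in neither $H_{j-1}$ nor $\sigma$. Therefore $H_j\to\sigma$ and $\exists E_j\,\delta_j$ yield $H_{j-1}\to\sigma$ in $O(1)$ steps. After $k$ rounds we have $H_0\to\sigma$, and Lemma~\ref{reflect} gives $\sigma$. Every line used has size $O(n)$.
\end{proof}

\subsection{Nelson's axioms}\label{verbatim}
In this section, we pass from $\NS$ to $\NS^+$ and bound the number of parameters in Transfer. Both transformations use the following observation.

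\begin{lem}\label{transport}
Let $\Phi\mapsto\Phi^*$ map the formulas of $\NS$, or of $\NS^+$, to formulas of $\NS^+$. Suppose that
\begin{enumerate}[\rm(i)]
\item it fixes internal and atomic formulas, and preserves the set of free variables;
\item it sends $(x,y)$-variants to $(x,y)$-variants;
\item it commutes with each connective and quantifier, up to equivalences quickly provable in $\NS^+$.
\end{enumerate}
Then the image of each axiom other than {\rm(T)} is quickly provable, and the image of the conclusion of a rule follows quickly from the images of its premises.
\end{lem}
\begin{proof}
Internal axioms are fixed. Every other axiom or rule in question is built from its schematic formulas by boundedly many connectives and quantifiers. Push $*$ through these by (iii), and use (Q) to rewrite relativised quantifiers where necessary. The result is an instance of the same axiom or rule, since (i) and (ii) preserve the side conditions. Note that $(\Phi[y/x])^*=\Phi^*[y/x]$ by (i) and (ii).
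\end{proof}

\begin{lem}\label{flat}
A proof of an internal formula in $\NS$, with $k$ steps and of size $n$, can be converted into one in $\NS^+$ with $O(k)$ steps and of size $O(n)$.
\end{lem}
\begin{proof}
Replace every subformula $\forall x(\st(x)\to\Psi)$ by $\fst x\,\Psi$, with the primitive quantifier. Passing to a variant neither creates nor destroys this pattern, because the occurrence of $x$ in it is bound. So Lemma~\ref{transport} applies, with (iii) given by (Q). Instances of (T) go to instances of (T). The size bound holds because each line is a major premise at most once.
\end{proof}

An instance of (T) may have arbitrarily many parameters and still counts as one step. The next theorem shows that this gives no advantage.

\begin{thm}\label{two}
A proof of an internal formula in $\NS^+$ with $k$ steps can be converted into one with $O(k)$ steps, in which every instance of {\rm(T)} has $O(1)$ parameters.
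\end{thm}
\begin{proof}
We shall freely use the following facts, which follow from finitely many fixed instances of (T). The set $\emptyset$ is standard. A non-empty standard set has a standard element. The components of a standard pair are standard. If $a,t$ are standard, then so is $a\cup\{t\}$, and so is $a(t)$ when $a$ is a function defined at $t$.

Call a formula a \emph{block} if it has the form
\[
\Psi=\fst t_1\dots\fst t_l\,(\fst x\,\varphi\to\psi)\qquad(l\ge0),
\]
with $\varphi,\psi$ arbitrary internal formulas. Whether a formula is a block is unaffected by passing to a variant. For a block $\Psi$ and a set $a$, we define two sets $L_\Psi(a)$ and $M_\Psi(a)$, which also depend on the free variables of $\Psi$.
\begin{itemize}
\item If $l=0$, let $W$ be the set of all $x$ of least rank such that $\neg\varphi$, or $\emptyset$ if there is no such $x$. Then $L_\Psi(a)$ is the pair of $W$ and the truth value of $\forall x\,\varphi$, and $M_\Psi(a)$ is the pair of $W$ and the truth value of $\psi$.
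\item If $\Psi=\fst t\,\Psi_1$ for a block $\Psi_1$, then $L_\Psi(a)$ is the function $t\mapsto L_{\Psi_1}(a)$ on $a$, and $M_\Psi(a)$ is the function $t\mapsto M_{\Psi_1}(a)$ on $a$.
\end{itemize}
We formalise these clauses as in Section~\ref{tests}, using Lemma~\ref{once} and the default value $\emptyset$ when a clause has no unique solution. Then existence and uniqueness are quickly provable for every block. So are the defining equations, by Replacement and the existence and uniqueness for $\Psi_1$. We use the same clauses for $L$ and $M$. Thus, if $\psi$ is $\forall x\,\varphi$, then $L_\Psi$ and $M_\Psi$ are defined by \emph{the same formula}. Put
\[
G_\Psi\ :=\ \est a_0\,\fst a\,\big(a_0\subseteq a\to\st(L_\Psi(a))\wedge L_\Psi(a)=M_\Psi(a)\big).
\]
Let $*$ fix atomic formulas and commute with all connectives and quantifiers, except at blocks, where
\[
\Psi^*=G_\Psi\vee\Psi\quad(l=0),\qquad(\fst t\,\Psi_1)^*=G_{\fst t\Psi_1}\vee\fst t\,\Psi_1^* .
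\]
The copies of $\varphi$ and $\psi$ in $G_\Psi$ lie under the same quantifiers of $\Psi$ as the originals. So (i) and (ii) of Lemma~\ref{transport} hold. For (iii), it suffices to prove quickly that the first disjunct implies the second.

Suppose $l=0$ and $G_\Psi$ holds. Then $W$ is standard, and $\forall x\,\varphi\leftrightarrow\psi$. If $\forall x\,\varphi$ fails, then $W$ is non-empty, so it has a standard element, and $\fst x\,\varphi$ fails. Hence $\fst x\,\varphi\to\psi$.

Suppose $\Psi=\fst t\,\Psi_1$, let $a_0$ witness $G_\Psi$, and let $t$ be standard. For every standard $a\supseteq a_0\cup\{t\}$, the set $L_{\Psi_1}(a)=L_\Psi(a)(t)$ is standard and equals $M_\Psi(a)(t)=M_{\Psi_1}(a)$. So $a_0\cup\{t\}$ witnesses $G_{\Psi_1}$, and $\Psi_1^*$ follows.

It remains to treat an instance $\Psi$ of (T). Here $L_\Psi$ and $M_\Psi$ have the same definition, so they are equal by uniqueness. As $\Psi$ is a sentence, the internal formula `$d=L_\Psi(a)$' has only $a$ and $d$ free. Transfer for its negation, with the single parameter $a$, shows that $L_\Psi(a)$ is standard for standard $a$. This proves $G_\Psi$, and hence $\Psi^*$, in $O(1)$ steps.
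\end{proof}

We can now prove the general form of the main theorem.

\begin{thm}\label{full}
There is a constant $C$ such that the following holds for every set $\Delta$ of internal formulas. If an internal formula $\sigma$ has a proof in $\ZF+\mathrm{(I)}+\mathrm{(S)}+\mathrm{(T)}+\Delta$ with $k$ steps and of size $n$, then in $\ZF+\UF+\Delta$ it has a proof with at most $Ck$ steps, and a proof of size at most $Cn^2$. Both can be computed in polynomial time.
\end{thm}
\begin{proof}
For the first proof, apply Lemma~\ref{flat} and Theorem~\ref{two}, and then Theorem~\ref{plus} with $m=O(k)$. For the second, apply Lemma~\ref{flat} and then Theorem~\ref{plus} with $k+m=O(n)$. Each construction fills in fixed schematic proofs with formulas computed by a simple recursion. These formulas have linear size, except that $|\Phi^*|=O(|\Phi|^2)$ in Theorem~\ref{two}. So the running time is polynomial.
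\end{proof}

Theorem~\ref{main} follows by taking the axiom of choice for $\Delta$ and adding one fixed proof of $\UF$. For $\Delta=\emptyset$, we get a quantitative form of Hrbacek's theorem that $\IST$ without choice is conservative over $\ZF+\UF$ (\cite{Hr}).

\begin{cor}
Let $(\sigma_i)$ be a sequence of internal formulas. The $\sigma_i$ have proofs of polynomial size in $\IST$ iff they do in $\ZFC$. They have proofs with a bounded number of steps in $\IST$ iff they do in $\ZFC$.
\end{cor}

\section{Main results II: Nonstandard arithmetic}\label{arith}
In this section, we turn to the setting in which Tennant's question arose. We now measure size only, and use the usual calculus for a language with terms. Add $\st$ to the language of $\PA$ and consider the following axioms.
\begin{enumerate}[(A1)]
\item The axioms of $\PA$, with induction for internal formulas.
\item The standard numbers form a proper initial segment which contains $0$ and is closed under successor.
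\item The scheme (T).
\item External induction: $\Phi(0)\wedge\fst x(\Phi(x)\to\Phi(x+1))\to\fst x\,\Phi(x)$ for all $\Phi$.
\end{enumerate}
Let $\PA^*$ consist of (A1)--(A4). This is Friedman's system from \cite{Fr}, with Transfer included.

\subsection{A polynomial bound}
The following proof is an effective version of the MacDowell--Specker ultrapower (\cite{MS}).

\begin{thm}\label{pa}
A proof of an internal sentence in $\PA^*$ can be converted in polynomial time into a proof in $\PA$.
\end{thm}
\begin{proof}
We first work in $\PA$ with a new predicate $X$, which is allowed in induction. Enumerate the indices of total $X$-recursive functions as $f_0,f_1,\dots$, and let $Y_0$ be the set of all numbers. If $f_i$ takes some value infinitely often on $Y_i$, let $Y_{i+1}$ be the part of $Y_i$ where it takes the least such value. Otherwise put $Y_{i+1}=Y_i$. Each $Y_i$ is infinite and $X$-recursive, and the sequence of indices is arithmetical in $X$.

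Call an $X$-recursive set \emph{large} if it contains all but finitely many elements of some $Y_i$. The large sets form an ultrafilter on the $X$-recursive sets. Each $f_i$ is either constant on a large set, or exceeds each given number on a large set.

Let $M$ be the interpretation whose domain consists of the $f_i$, with pointwise operations, where equality means equality on a large set, and $\st(f)$ means that $f$ is constant on a large set. Then $M$ satisfies (A2), with the identity function as a nonstandard element. Everything so far is one fixed proof.

Given a proof in $\PA^*$, list all internal subformulas $\varphi_1,\dots,\varphi_r$ of its lines. Substitute for $X$ the formula defining $\{\langle i,\langle\vec x\rangle\rangle:i\le r,\ \varphi_i(\vec x)\}$, written as a disjunction over $i$. This turns the fixed proof into a proof in $\PA$ of polynomial size. For each $i$, we prove
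\begin{equation}\label{loss}
\varphi_i^M(\vec f)\ \leftrightarrow\ \{j:\varphi_i(\vec f(j))\}\text{ is large},
\end{equation}
treating subformulas first. The set on the right is $X$-recursive by the choice of $X$. The atomic case follows by going through the subterms, and the connectives are immediate. For $\forall x\,\varphi$, the function that gives the least counterexample at $j$, or $0$ if there is none, is $X$-recursive, because both $\varphi$ and $\forall x\,\varphi$ are listed. Each of these polynomially many arguments has polynomial size.

By \eqref{loss}, the instances of (A1) in the proof hold in $M$. So do those of (A3), since a counterexample at constant parameters may be taken to be constant. An instance of (A4) follows by induction in $\PA$ on the formula `$\Phi^M$ holds at the constant function $j$'. Translating the given proof line by line, we obtain $\sigma^M$ for its conclusion $\sigma$, and \eqref{loss} gives $\sigma$.
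\end{proof}

\subsection{A system with speed-up}
Write $z\in c$ if the $z$-th binary digit of $c$ is $1$. Let $\PA^{\mathrm c}$ consist of (A1)--(A3) and the following weak Standardisation scheme, where $\varphi$ is internal and may have parameters other than $c$:
\begin{equation}\label{code}
\exists c\,\fst z\,\big(z\in c\leftrightarrow\fst w\,\varphi(z,w)\big).
\end{equation}
The next theorem combines two known results. By Gaifman and Phillips (see \cite[\S2.2]{KS}), every model $N$ of $\PA$ has a proper elementary end extension $M$ such that each parametrically definable subset of $M$ meets $N$ in a parametrically definable subset of $N$. By Solovay (see \cite[\S7]{Pu}), the finitely axiomatised theory $\ACA$ has \emph{non-elementary speed-up} over $\PA$: for arithmetical sentences, no fixed tower of exponentials bounds the size of the shortest $\PA$-proof in terms of that of the shortest $\ACA$-proof.

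\begin{thm}\label{tower}
The system $\PA^{\mathrm c}$ is conservative over $\PA$ and has non-elementary speed-up over it.
\end{thm}
\begin{proof}
Given $N$, take $M$ as above and interpret $\st$ by $N$. Then (A1)--(A3) hold. The trace of $\varphi$ on $N^2$ is definable in $N$, so the right side of \eqref{code} is defined in $N$ by some $\psi(z)$. For $b\in M\setminus N$, a code in $M$ for $\{z<b:\psi(z)\}$ witnesses \eqref{code}. Hence $\PA^{\mathrm c}$ is conservative.

Next, interpret $\ACA$ in $\PA^{\mathrm c}$. The numbers are the standard numbers, and each $c$ represents the set of standard $z\in c$. Arithmetical comprehension follows from \eqref{code} by induction on the formula, using pairing. Set induction follows from internal induction up to a standard bound, by (A2). An arithmetical sentence is translated to its relativisation to $\st$, and Transfer proves the two equivalent in polynomial size. So $\ACA$-proofs of arithmetical sentences yield $\PA^{\mathrm c}$-proofs of polynomial size, and Solovay's theorem applies.
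\end{proof}

\section{The bigger picture}
In this section, we discuss the scope of our results.

First of all, Theorem~\ref{main} does not contradict G\"odel's remark. The constant $C$ absorbs finitely many arguments about ultrafilters and is far from small, and the translated proof need not be easy to find or to read. What the theorem excludes is a saving in steps that grows without bound from one theorem to the next.

Secondly, Henson and Keisler (\cite{HK}) show that nonstandard principles can increase the strength of weaker base theories. Theorem~\ref{tower} is a counterpart for lengths of proofs: in arithmetic, Standardisation supplies sets of numbers that the base theory lacks. In set theory, the subsets that Standardisation asks for are already in $V_\lambda$, and one instance of Separation suffices in the proof of Theorem~\ref{sound}.

Finally, our answer is optimal for steps, but we do not know the best bound for size. The quadratic term comes mainly from copying the hypothesis $H$ into each line, and from handling the parameters of Transfer one at a time. We leave open whether $Cn^2$ can be replaced by $Cn$ in Theorem~\ref{main}(b).

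\end{document}
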